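\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Ft}{F^{\mathrm{top}}}

\begin{document}
\title[A short proof of the refined variational formula]{A short proof of the variational formula\\ of the refined topological recursion}
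\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osuga's variational formula for the refined topological recursion in genus zero, for both the multidifferentials and the free energies. The proof also yields the dilaton equation and a criterion for the refined deformation condition. We then obtain the $\sQ$-top quantum curve of a degenerate elliptic curve from a scaling argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper has two aims. The first is to give a short proof of the variational formula of the refined topological recursion, which is due to Osuga \cite[Theorem 3.5]{O23b}. The second is to give a direct proof of the application highlighted in that work, which expresses the $\sQ$-top quantum curve of the Painlev\'e I spectral curve through the free energies \cite[Theorems 1.1 and 4.7]{O23b}.

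\subsection{Motivations and Backgrounds}

The refined topological recursion was formulated in \cite{KO22,O23a}, following the study of $\beta$-deformed matrix models in \cite{CE06}. It attaches multidifferentials $\omega_{g,n}$ and free energies $F_g$, with $g\in\frac12\bZ_{\geq0}$, to a curve $y^2=Q_0(x)$. They depend on a parameter $\sQ$, and at $\sQ=0$ one recovers the recursion of \cite{EO07}. When $\sQ\neq0$, the $\omega_{g,n}$ acquire poles along the anti-diagonals $p_i=\sigma(p_j)$, where $\sigma$ exchanges the two sheets.

The variational formula states that differentiating $\omega_{g,n}$ with respect to a time $t$ of the curve amounts to integrating one variable of $\omega_{g,n+1}$ over a generalised cycle $(\gamma,\Lambda)$. For $\sQ=0$ it was proved in \cite{EO07}. For general $\sQ$ and curves of genus zero it was proved in \cite{O23b}, under the hypothesis that it holds for $\omega_{\frac12,1}$. This hypothesis is called the \emph{refined deformation condition}. The formula has since been used in \cite{CDO24,FO26}.

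To our knowledge, the only proof in the refined setting is that of \cite[Appendices A.1 and A.2]{O23b}. For $\omega_{g,n}$, it varies the recursion kernel by Rauch's formula, exchanges nested contour integrals, and uses an auxiliary induction to control the poles. For $F_g$, it quotes the dilaton equation and then analyses the anti-diagonal poles of all the $\omega_{g,n}$ in two further inductions, the second of which is only outlined.

\subsection{Summary of main results}

We prove the following two theorems of \cite{O23b} in the generality in which they are stated there. Below, $\delta$ is the derivative in $t$ at fixed $x$.

\begin{thm}[Theorem \ref{thm:var}]
Let $t$ be a time of a family of genus-zero refined spectral curves, and assume the refined deformation condition for $t$. Then
\[
\delta\omega_{g,n+1}=\int_\gamma\Lambda\cdot\omega_{g,n+2}\quad(g,n\geq0),\qquad
\frac{\partial F_g}{\partial t}=\int_\gamma\Lambda\cdot\omega_{g,1}\quad(g>1).
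\]
\end{thm}

We never vary the kernel. Instead we check that the two sides of the first formula solve the same linearised loop equation, whose solution is unique. Rescaling $y$ then gives the dilaton equation as a special case. The formula for $F_g$ follows from one residue identity applied twice, together with a power counting at the poles of $ydx$. No description of the anti-diagonal poles is needed.

The same argument decides when the refined deformation condition holds (Proposition \ref{prop:rdc}). This replaces the curve-by-curve computations of \cite{O23b}.

\begin{thm}[Theorem \ref{thm:QC}]
For the curve $y^2=4(x-q_0)^2(x+2q_0)$ with $q_0^2=-t/6$, and for the value of the parameter $\mu$ selected by the refined deformation condition, the $\sQ$-top quantum curve is
\[
\Bigg(\epsilon_1^2\frac{d^2}{dx^2}-4x^3-2tx-2\sum_{g\in\frac12\bZ_{\geq0}}\epsilon_1^{2g}\frac{\partial \Ft_g}{\partial t}\Bigg)\psi=0 .
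\]
\end{thm}

For $g>1$ our proof of this statement does not need the variational formula. One residue at infinity and the homogeneity of $\Ft_g$ suffice.

The only general result that we quote is Theorem \ref{thm:RTR}, on the symmetry and the poles of $\omega_{g,n}$. It is taken from \cite{KO22,O23a} and is also the starting point of \cite{O23b}. Several ideas are borrowed. The characterisation by loop equations comes from \cite{KO22,O23a}, and from \cite{BEO13} when $\sQ=0$. Inductive proofs of variational formulae appear in \cite{CEM10,BCCG22,O23b}. Our pairing is the duality between forms and cycles of \cite{EO07,E17}, and the residue identity \eqref{ward} is a form of the Virasoro constraints. From \cite{O23b} we take the reduction of the formula for $F_g$ to an exchange of two integrals, and the idea that a cycle of the 3rd kind can be exchanged with itself for free. The argument that the corrections to the quantum curve are constant in $x$ follows \cite{IS15,O23b}. We do not address the conjectural extension to curves of higher genus.

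\section{Definitions}\label{sec:def}

Throughout, $\Sigma=\bP^1$, $g,h\in\frac12\bZ_{\geq0}$, $n\in\bZ_{\geq0}$ and $\sQ\in\bC$. Let $x,y$ be rational functions on $\Sigma$ such that $x$ has degree two and $y^2=Q_0(x)$, with $Q_0$ not a square. Let $\sigma$ be the involution that preserves $x$, and let $\cR$ be the set of its two fixed points. The words \emph{invariant} and \emph{anti-invariant} refer to $\sigma$.

We put $\omega_{0,1}=ydx$, write $\cP^\infty$ for the set of all its poles, and put $\cR^*=\cR\setminus\cP^\infty$. Since $\omega_{0,1}$ is anti-invariant, its order at a point of $\cR$ is even. As in \cite{KO22}, it has at most a double zero there.\footnote{This assumption is tacit in \cite{O23b}, which relies on Theorem \ref{thm:RTR}. Indeed, take a coordinate with $\sigma(z)=-z$. A zero of order $2k\geq4$ at $z=0$ gives $\omega_{0,3}/dz_0dz_1dz_2$ a non-zero term in $z_0^{2-2k}z_1^{-3}z_2^{-3}$. This function is even in $z_0$, so it is not symmetric.}

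A \emph{refined spectral curve} $\cS_{\bm\mu}$ consists of $(\Sigma,x,y)$, a splitting of the unramified zeroes and poles of $\omega_{0,1}$ as $\cP_+\sqcup\sigma(\cP_+)$, and a number $\mu_r\in\bC$ for each $r\in\cP_+$. We write $\cP_+=\cP_+^0\sqcup\cP_+^\infty$ for the division into zeroes and poles.

In a coordinate $z$ with $\sigma(z)=-z$, and with $z=z(p)$ and $z_i=z(p_i)$, set
\begin{gather*}
\eta^p(p_0)=\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0+z},\qquad
\omega_{0,2}(p_0,p_1)=\frac{dz_0\,dz_1}{(z_0+z_1)^2},\\
B_x(p_0,p_1)=\frac{dx(p_0)\,dx(p_1)}{(x(p_0)-x(p_1))^2}=\frac{dz_0\,dz_1}{(z_0-z_1)^2}-\omega_{0,2}(p_0,p_1),\\
\omega_{\frac12,1}=-\frac{\sQ}{2}\frac{dy}{y}+\theta,\qquad \theta=\frac{\sQ}{2}\sum_{r\in\cP_+}\mu_r\,\eta^r .
\end{gather*}
The points $J=(p_1,\dots,p_n)$ and $J_0=(p_0,J)$ are always generic. For a rational quadratic differential $X(p)$, which may depend on $J$, define
\begin{equation}\label{K}
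\cK[X](p_0)=\sum_{r\in J_0\cup\cP_+}\Res_{p=r}\frac{\eta^p(p_0)}{2\omega_{0,1}(p)}\,X(p).
\end{equation}

\begin{defin}[\cite{KO22,O23a}]
For $(g,n)\neq(0,0)$, let
\begin{align}
\Rec_{g,n+1}(p;J)={}&\sum^*_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,|J_1|+1}(p,J_1)\,\omega_{g_2,|J_2|+1}(p,J_2)+\sum_{j=1}^nB_x(p,p_j)\,\omega_{g,n}(p,J\setminus p_j)\nonumber\\
&+\omega_{g-1,n+2}(p,p,J)+\sQ\,dx(p)\,d_p\frac{\omega_{g-\frac12,n+1}(p,J)}{dx(p)}.\label{Rec}
\end{align}
The star excludes products containing $\omega_{0,1}$, and terms of negative genus are zero. The \emph{refined topological recursion} defines the \emph{stable} multidifferentials, those with $2g-2+n\geq0$, by
\begin{equation}\label{RTR}
\omega_{g,n+1}(p_0,J)=\cK[\Rec_{g,n+1}](p_0).
\end{equation}
\end{defin}

On $\bP^1$, the residue theorem identifies \eqref{RTR} with the two-contour formula used in \cite{O23a,O23b}.

\begin{thm}[\cite{KO22,O23a}]\label{thm:RTR}
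Each stable $\omega_{g,n+1}(p_0,J)$ is a symmetric rational multidifferential. As a differential in $p_0$ it has no residues, and its poles lie in $\cR^*\cup\sigma(J\cup\cP_+^0)$.
\end{thm}

\begin{defin}[\cite{KO22,O23a}]\label{def:F}
Let $\phi$ be a local primitive of $\omega_{0,1}$. For $g>1$, the \emph{free energy} is
\[
F_g=\frac1{2-2g}\sum_{r\in\cR^*\cup\sigma(\cP_+^0)}\Res_r\,\phi\,\omega_{g,1}.
\]
\end{defin}

The \emph{$\sQ$-top} parts $\varpi_{g,n}$ and $\Ft_g$ are the coefficients of $\sQ^{2g}$ in $\omega_{g,n}$ and $F_g$. The $\varpi_{g,n}$ obey \eqref{RTR} with $\Rec$ replaced by $\Rec^{\rm top}$, which is \eqref{Rec} with $\sQ=1$ and without the term $\omega_{g-1,n+2}$.

We will use the recursion mostly through the following loop equation.

\begin{lem}\label{lem:loop}
Let $S=J\cup\cP_+$. A rational differential $w$ equals $\cK[X]$ if and only if
\begin{itemize}
\item[(a)] $w$ is holomorphic on $S$, and
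\item[(b)] $R=w+X/(2\omega_{0,1})$ is anti-invariant, with poles only in $S\cup\sigma(S)$.
\end{itemize}
\end{lem}
\begin{proof}
In \eqref{K}, the residue at $p=p_0$ is $-X(p_0)/(2\omega_{0,1}(p_0))$. The residue at $r\in S$ is anti-invariant in $p_0$, has poles only at $r$ and $\sigma(r)$, and has the same polar part at $r$ as $X/(2\omega_{0,1})$. Hence $\cK[X]$ satisfies (a) and (b). The difference of two solutions is anti-invariant and holomorphic on $S$, hence also on $\sigma(S)$. By (b) it has no other pole, so it vanishes.
\end{proof}

For every $(g,n)\neq(0,0)$, the differential
\begin{equation}\label{R}
R_{g,n+1}=\omega_{g,n+1}+\frac{\Rec_{g,n+1}}{2\omega_{0,1}}
\end{equation}
has property (b). In the stable case this follows from the lemma. In the two other cases it is visible from $R_{0,2}=\omega_{0,2}+\frac12B_x$ and $R_{\frac12,1}=\theta$. Property (a) holds for all of these $\omega_{g,n+1}$ except possibly $\omega_{\frac12,1}$.

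\section{Variation}\label{sec:var}

Consider a holomorphic family $\cS_{\bm\mu}(t)$ with $\bm\mu$ fixed, in which the ramification points and the zeroes and poles of $\omega_{0,1}$ do not collide. Any other parameters of the curve are held constant. The residues in \eqref{K} are integrals over circles that can be kept fixed locally in $t$, so the $\omega_{g,n}$ depend holomorphically on $t$.

Let $\delta$ be the derivative in $t$ at fixed values of $x(p_0),\dots,x(p_n)$. This is the operator $\delta_t^{(n+1)}*$ of \cite{O23b}. It is a derivation that annihilates $dx$ and $B_x$, and it commutes with $\sigma^*$, with $d$, and with restriction to a diagonal.

\begin{defin}[\cite{E17,O23b}]\label{def:time}
The parameter $t$ is a \emph{time}, with \emph{generalised cycle} $(\gamma,\Lambda)$, if
\begin{equation}\label{time}
\delta\omega_{0,1}(p)=\int_\gamma\Lambda\cdot\omega_{0,2}(\cdot,p)
\end{equation}
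and one of the following holds.
\begin{itemize}
\item \emph{2nd kind:} $\int_\gamma\Lambda\cdot w=\sum_{a\in\cP^\infty}\Res_a\Lambda_aw$, where each germ $\Lambda_a$ has at $a$ a pole order strictly smaller than that of $\omega_{0,1}$.
\item \emph{3rd kind:} $\Lambda=1$, and $\gamma$ is a path from $\sigma(a)$ to $a$ for some $a\in\cP_+^\infty$.
\end{itemize}
The \emph{refined deformation condition} for $t$ is the identity $\delta\omega_{\frac12,1}(p)=\int_\gamma\Lambda\cdot\omega_{\frac12,2}(\cdot,p)$.
\end{defin}

This covers all the times of \cite{O23b}, up to the sign of $t$, since there are no times of the 1st kind on $\bP^1$.

It is convenient to express all these integrals through one pairing. Call $w$ a \emph{test differential} if $w=df$ with $f$ rational and holomorphic on $\cP^\infty$. In each variable, $\omega_{0,2}$, $B_x$ and the stable $\omega_{g,n}$ are test differentials. For a rational differential $\Omega$ with poles only in $\cP^\infty$, set
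\begin{equation}\label{pair}
\langle\Omega,df\rangle=\sum_{a\in\cP^\infty}\Res_a\,\Omega f .
\end{equation}
Adding a constant to $f$ does not change this number. Call $\Omega$ \emph{admissible} if, in addition, it is anti-invariant and $\Omega/\omega_{0,1}$ is holomorphic on $\cP^\infty$. Subtracting residues, we can write any admissible $\Omega$ as $d\Phi+\sum_{a\in\cP^\infty_+}c_a\eta^a$, where $\Phi$ is rational and anti-invariant and $d\Phi$ is admissible. For the two kinds of terms,
\begin{equation}\label{two}
\langle d\Phi,w\rangle=-\sum_{a\in\cP^\infty}\Res_a\Phi w,\qquad \langle\eta^a,w\rangle=\int_{\sigma(a)}^aw .
\end{equation}

\begin{lem}\label{lem:pair}
\begin{itemize}
\item[(i)] If $\Omega$ is admissible, then $\langle\Omega,\omega_{0,2}(p,\cdot)\rangle=\Omega(p)$ and $\langle\Omega,B_x(p,\cdot)\rangle=0$.
\item[(ii)] For $g>1$ we have $(2-2g)F_g=\langle\omega_{0,1},\omega_{g,1}\rangle$.
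\item[(iii)] If $t$ is a time, then $\Omega=\delta\omega_{0,1}$ is admissible, and $\int_\gamma\Lambda\cdot w=\langle\Omega,w\rangle$ for all test differentials $w$. For the 2nd kind $\Omega$ is exact, and for the 3rd kind $\Omega=\eta^a$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For any $\Omega$ with poles only in $\cP^\infty$, the residue theorem gives $\langle\Omega,\omega_{0,2}(p,\cdot)\rangle=-\sigma^*\Omega(p)$. The differential $B_x(p,\cdot)$ has an invariant primitive $f$. Then $\Omega f$ is anti-invariant, so its residues on $\cP^\infty$ cancel.

(ii) Integrate by parts in Definition \ref{def:F} and apply the residue theorem.

(iii) For the 2nd kind, let $\Omega'=d\Phi$, where $\Phi$ is a rational function with the polar parts of the $-\Lambda_a$ and no other poles. For the 3rd kind, let $\Omega'=\eta^a$. In both cases $\Omega'/\omega_{0,1}$ is holomorphic on $\cP^\infty$, and $\int_\gamma\Lambda\cdot w=\langle\Omega',w\rangle$ by \eqref{two}. Now \eqref{time} reads $\Omega=-\sigma^*\Omega'$. Since $\Omega$ is anti-invariant, $\Omega=\Omega'$.
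\end{proof}

We can now state the results of this section. They are proved in Appendices \ref{app:w} and \ref{app:F}.

\begin{thm}\label{thm:var}
Let $t$ be a time for which the refined deformation condition holds. Then
\[
\delta\omega_{g,n+1}(J_0)=\int_{\gamma}\Lambda\cdot\omega_{g,n+2}(\cdot,J_0)\quad(g,n\geq0),\qquad
\frac{\partial F_g}{\partial t}=\int_\gamma\Lambda\cdot\omega_{g,1}\quad(g>1).
\]
\end{thm}

\begin{prop}\label{prop:rdc}
Let $m_r$ be the order of $\omega_{0,1}$ at $r$. The refined deformation condition holds if and only if
\begin{equation}\label{crit}
\sQ\,(\mu_r-m_r)\,\frac{d\,x(r)}{dt}=0\qquad\text{for all }r\in\cP_+^0,
\end{equation}
where $x$ is replaced by $1/x$ if $x(r)=\infty$.
\end{prop}

\section{Examples}

\subsection{Hypergeometric type curves}
On the curves of hypergeometric type (see \cite{KO22}), $\omega_{0,1}$ has no unramified zeroes. Condition \eqref{crit} is therefore empty, and Theorem \ref{thm:var} applies for every $\bm\mu$. This recovers \cite[Proposition 4.1]{O23b}.

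\subsection{A degenerate elliptic curve}
For $t\neq0$, let $q_0^2=-t/6$ and $q_z^2=3q_0$, and consider
\[
x=z^2-2q_0,\qquad y=2z(z^2-q_z^2),\qquad y^2=Q_0(x)=4x^3+2tx+8q_0^3 .
\]
Here $\cP^\infty=\{\infty\}$, and the pole has order six. We take $\cP_+=\{q_z\}$ with parameter $\mu$. Differentiating the equation of the curve gives $\delta y=(x-q_0)/y=1/(2z)$, so $\delta\omega_{0,1}=dz$. Thus $t$ is a time of the 2nd kind, with
\[
\int_\gamma\Lambda\cdot w=\langle dz,w\rangle=-\Res_{z=\infty}z\,w .
\]
The zero $q_z$ is simple, and $x(q_z)=q_0$ moves with $t$. By Proposition \ref{prop:rdc}, for $\sQ\neq0$ the refined deformation condition holds exactly when $\mu=1$. This is \cite[Proposition 4.4]{O23b}.

\subsubsection{$\sQ$-top quantum curve}
Put $W=\sum_g\epsilon_1^{2g}W_g$ with $W_g=\varpi_{g,1}/dx$, and define $\psi$ by $\epsilon_1\,d\log\psi=Wdx$. The \emph{$\sQ$-top quantum curve} \cite{O23a} is the equation
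\begin{equation}\label{ric}
\Big(\epsilon_1^2\frac{d^2}{dx^2}-\sum_{k\geq0}\epsilon_1^kQ_k(x)\Big)\psi=0,\qquad \sum_{k\geq0}\epsilon_1^kQ_k=W^2+\epsilon_1\frac{dW}{dx}.
\end{equation}
The \emph{$\sQ$-top quantisation condition} asks that every pole of every $Q_k$ be a pole of $Q_0$.

The three remaining free energies are fixed as in \cite{IS15,O23b}:\footnote{In the statement of \cite[Theorem 4.7]{O23b}, the residues in \eqref{low} are printed at $z=0$. We take them at $z=\infty$, where $\gamma$ lies, as in the general definition of \cite[Remark A.7]{O23b}. This reading gives the values of $\Ft_{1/2}$ and $\Ft_1$ recorded there.}
\begin{equation}\label{low}
\Ft_0=-\frac{48}5q_0^5,\qquad
\frac{\partial^2\Ft_{\frac12}}{\partial t^2}=\big\langle dz,\langle dz,\varpi_{\frac12,2}\rangle\big\rangle,\qquad
\frac{\partial\Ft_1}{\partial t}=\langle dz,\varpi_{1,1}\rangle,
\end{equation}
with $\partial_t\Ft_{\frac12}\to0$ as $t\to0$. Their additive constants play no role.

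\begin{thm}\label{thm:QC}
The $\sQ$-top quantisation condition holds if and only if $\mu=1$. In that case the $\sQ$-top quantum curve is
\[
\Bigg(\epsilon_1^2\frac{d^2}{dx^2}-4x^3-2tx-2\sum_{g\in\frac12\bZ_{\geq0}}\epsilon_1^{2g}\frac{\partial \Ft_g}{\partial t}\Bigg)\psi=0 .
\]
\end{thm}

The proof is in Appendix \ref{app:QC}.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:var}: for $\omega_{g,n+1}$}\label{app:w}

We work with any family for which $\Omega=\delta\omega_{0,1}$ is admissible, whether or not $t$ is a time. By Lemma \ref{lem:pair} and the symmetry of $\omega_{g,n+2}$, the formula to be proved is
\begin{equation}\label{VF}
\delta\omega_{g,n+1}(J_0)=\langle\Omega,\omega_{g,n+2}(J_0,\cdot)\rangle .
\end{equation}
The refined deformation condition is the case $(g,n)=(\frac12,0)$. The function $u=\Omega/\omega_{0,1}=\delta y/y$ is invariant, and it is holomorphic away from the zeroes of $\omega_{0,1}$.

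Near a given point, let $\xi$ denote $x$, or $1/x$ if $x$ is infinite there. We need two facts about $\delta$.

\begin{itemize}
\item[(D1)] \emph{At an unramified point, $\delta$ preserves holomorphy.} Indeed, $\xi$ is a local coordinate that does not depend on $t$.
\item[(D2)] \emph{Let $r$ be a pole of $\omega_{0,1}$, or a point of $\cR$ at which $\omega_{0,1}$ is non-zero. Then $\xi(r)$ is constant in $t$, and $\delta$ does not raise pole orders at $r$.} Indeed, $\omega_{0,1}$ is $(\xi-\xi(r))^\alpha d\xi$ times a unit, with $\alpha\neq0$. So the polar part of $u$ at $r$ is $-\alpha\,\partial_t\xi(r)/(\xi-\xi(r))$, and this must vanish. Hence $\xi-\xi(r)$, or its square root, is a local coordinate that does not depend on $t$.
\end{itemize}

Near $r\in\cP_+$, the differential $\omega_{\frac12,1}$ equals $\frac\sQ2(\mu_r-m_r)\,d\xi/(\xi-\xi(r))$, up to terms that are holomorphic or independent of $t$. Therefore
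\begin{equation}\label{half}
\delta\omega_{\frac12,1}=\frac\sQ2(\mu_r-m_r)\,\partial_t\xi(r)\,\frac{d\xi}{(\xi-\xi(r))^2}+\text{holomorphic}.
\end{equation}
By (D2), $\delta\omega_{\frac12,1}$ is always holomorphic on $\cP_+^\infty$.

\subsubsection{The linearised loop equation}
For $(g,n)\neq(0,0)$, put
\[
X_{g,n+1}=\delta\Rec_{g,n+1}+2\,\Omega\,\omega_{g,n+1}.
\]
The next two lemmas compare the two sides of \eqref{VF} with $\cK[X_{g,n+1}]$.

\begin{lem}\label{lem:A}
We have $\delta\omega_{g,n+1}=\cK[X_{g,n+1}]$ for $(g,n)\neq(0,0),(\frac12,0)$. For $(g,n)=(\frac12,0)$, this identity is equivalent to \eqref{crit}.
\end{lem}
\begin{proof}
Write $R=R_{g,n+1}$. Multiply \eqref{R} by $\omega_{0,1}$, apply $\delta$, and divide by $\omega_{0,1}$:
\[
\delta\omega_{g,n+1}+\frac{X_{g,n+1}}{2\omega_{0,1}}=\frac{\delta(\omega_{0,1}R)}{\omega_{0,1}}=\delta R+uR .
\]
The right-hand side is anti-invariant. By (D1) and (D2), it is holomorphic outside $S\cup\sigma(S)$, except possibly at a point of $\cR$ where $\omega_{0,1}$ has a double zero. At such a point the invariant quadratic differential $\omega_{0,1}R$ has a zero of order at least two. It is thus $H(\xi,t)\,d\xi^2$ with $H$ holomorphic. Then $\delta(\omega_{0,1}R)=\partial_tH\,d\xi^2$ also vanishes to order at least two, and there is no pole.

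So property (b) of Lemma \ref{lem:loop} always holds. Property (a) follows from (D1) if $(g,n)\neq(\frac12,0)$. In the remaining case it is equivalent to \eqref{crit}, by \eqref{half}.
\end{proof}

\begin{lem}\label{lem:B}
Let $(g,n)\neq(0,0)$, and assume \eqref{VF} for each $\omega_{h,k}$ that occurs in $\Rec_{g,n+1}$. Then
\begin{align}
\langle\Omega,\Rec_{g,n+2}(p;J,\cdot)\rangle&=X_{g,n+1}(p;J),\label{B1}\\
\langle\Omega,\omega_{g,n+2}(p_0,J,\cdot)\rangle&=\cK[X_{g,n+1}](p_0).\label{B2}
\end{align}
\end{lem}
\begin{proof}
In each term of $\Rec_{g,n+2}(p;J,q)$, exactly one factor contains $q$. The terms $2\omega_{0,2}(p,q)\,\omega_{g,n+1}(p,J)$ and $B_x(p,q)\,\omega_{g,n+1}(p,J)$ contribute $2\Omega\,\omega_{g,n+1}$ and $0$, by Lemma \ref{lem:pair}(i). The other terms arise from $\Rec_{g,n+1}$ by inserting $q$ into one factor $\omega_{h,k}$ in all possible ways. By the Leibniz rule they contribute $\delta\Rec_{g,n+1}$. This proves \eqref{B1}.

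Next, sort the residues in the recursion \eqref{RTR} for $\omega_{g,n+2}(p_0,J,q)$ into three groups.
\begin{itemize}
\item At $p\in\cP_+^\infty$ there is no residue. The only singular objects in $\Rec_{g,n+2}$ there are $\omega_{\frac12,1}$ and the operator $dx\,d(\,\cdot/dx)$. Each term contains at most one of them, so $\Rec_{g,n+2}$ has at most a simple pole, which $\omega_{0,1}$ cancels.
\item At $p=q$ only $B_x(p,q)$ is singular. The residue is $d_q\big(\eta^q(p_0)\,\omega_{g,n+1}(q,J)/2\omega_{0,1}(q)\big)$.
\item The residues at $p\in J_0\cup\cP_+^0$ commute with the pairing in $q$. Indeed, by \eqref{two} the pairing consists of residues at $\cP^\infty$ and of path integrals. The paths can be chosen to avoid small discs around $J_0\cup\cP_+^0$ and their images under $\sigma$.
\end{itemize}
Using \eqref{B1} and \eqref{pair}, we find that the left-hand side of \eqref{B2} is
\[
\sum_{r\in J_0\cup\cP_+^0}\Res_{p=r}\frac{\eta^p(p_0)}{2\omega_{0,1}(p)}X_{g,n+1}(p;J)+\frac12\sum_{a\in\cP^\infty}\Res_{p=a}\eta^p(p_0)\,u(p)\,\omega_{g,n+1}(p,J).
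\]
It remains to see that the second sum is the contribution of $\cP_+^\infty$ to $\cK[X_{g,n+1}]$.

Suppose that $(g,n)\neq(\frac12,0)$. Then $u\,\omega_{g,n+1}$ is holomorphic on $\cP^\infty$, so the second sum vanishes. Every $\delta\omega_{h,k}$ other than $\Omega$ is holomorphic on $\cP_+^\infty$. Hence $\delta\Rec_{g,n+1}$ either is $\delta\Rec_{0,2}=B_x\Omega$ or has at most simple poles there. So $X_{g,n+1}/\omega_{0,1}$ is holomorphic on $\cP_+^\infty$, and the contribution of $\cP_+^\infty$ vanishes too.

Suppose that $(g,n)=(\frac12,0)$. From $\Rec_{\frac12,1}=\sQ\,dx\,dy$ and $\delta y=uy$ we get
\[
\frac{X_{\frac12,1}}{2\omega_{0,1}}=\frac\sQ2du+u\theta .
\]
So $\cP_+^\infty$ contributes $\sum_{a\in\cP_+^\infty}\Res_{p=a}\eta^p(p_0)\,u\theta$. The second sum has the same value. Its part containing $dy/y$ is anti-invariant in $p$ and cancels, while its part containing $\theta$ is invariant and holomorphic on $\cR$.
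\end{proof}

\subsubsection{Proof of \eqref{VF} and of Proposition \ref{prop:rdc}}
For $(g,n)=(0,0)$, formula \eqref{VF} is Lemma \ref{lem:pair}(i). Only $\omega_{0,1}$ occurs in $\Rec_{\frac12,1}$, so Lemmas \ref{lem:A} and \ref{lem:B} show that \eqref{VF} for $(g,n)=(\frac12,0)$ is equivalent to \eqref{crit}. This is Proposition \ref{prop:rdc}. If this case holds, the same two lemmas give \eqref{VF} for all $(g,n)$ by induction on $2g+n$. \qed

\medskip
As an application, take the \emph{scaling family} $(x,e^ty)$ through a given curve. It has $\Omega=\omega_{0,1}$, and it satisfies \eqref{crit} because its zeroes do not move. By induction on \eqref{RTR}, $\omega_{g,n}$ scales as $e^{(2-2g-n)t}$. So \eqref{VF} becomes the dilaton equation
\begin{equation}\label{dil}
\langle\omega_{0,1},\omega_{g,n+2}(J_0,\cdot)\rangle=(1-2g-n)\,\omega_{g,n+1}(J_0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:var}: for $F_g$}\label{app:F}

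Fix $g>1$. For admissible $\Omega'$, write
\[
\nabla_{\Omega'}(q)=\langle\Omega',\omega_{g,2}(\cdot,q)\rangle .
\]
Thus $\nabla_\Omega=\delta\omega_{g,1}$ by \eqref{VF}, and $\nabla_{\omega_{0,1}}=(1-2g)\,\omega_{g,1}$ by \eqref{dil}.

By (D2), $\delta\omega_{g,1}$ is a test differential, and we may differentiate Lemma \ref{lem:pair}(ii) under the residues. This gives
\[
(2-2g)\frac{\partial F_g}{\partial t}=\langle\Omega,\omega_{g,1}\rangle+\langle\omega_{0,1},\nabla_\Omega\rangle .
\]
The formula $\partial_tF_g=\langle\Omega,\omega_{g,1}\rangle$ therefore follows once we show that
\begin{equation}\label{swap}
\langle\omega_{0,1},\nabla_\Omega\rangle=\langle\Omega,\nabla_{\omega_{0,1}}\rangle .
\end{equation}
This is not just Fubini's theorem, because $\omega_{g,2}$ is singular on the anti-diagonal.

\subsubsection{Exchanging the two pairings}

\begin{lem}\label{lem:C}
If $2h-2+n>0$, then $\Rec_{h,n+1}(p;J)$ has at most a simple pole at each $a\in\cP^\infty$.
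\end{lem}
\begin{proof}
The only objects in \eqref{Rec} that can be singular at $a$ are $\omega_{\frac12,1}$, the operator $dx\,d(\,\cdot/dx)$ and, if $a\in\cR$, the diagonal term $\omega_{h-1,n+2}(p,p,J)$. The first two give at most simple poles, since no term contains two of them.

So let $a\in\cR$, and choose $z$ with $z(a)=0$ and $\sigma(z)=-z$. Rescale some of the variables by $z_i\mapsto\lambda z_i$, including their differentials, and let $\lambda\to0$. All estimates below are locally uniform in generic configurations. The multidifferentials $\omega_{0,2}$, $B_x$ and $\omega_{\frac12,1}$ are $O(1)$. If $p$ is rescaled, then $1/\omega_{0,1}(p)=O(\lambda)$, because the pole at $a$ has even order.

We claim that a stable $\omega$ is $O(\lambda)$ whenever at least one variable is rescaled. By the maximum principle, such a bound persists when two variables coincide. By symmetry we may assume that $p_0$ is rescaled, and by induction the $\Rec$ in \eqref{RTR} is $O(1)$. Write each residue in \eqref{K} as an integral over a small circle, and rescale the circle whenever its centre is rescaled. On a rescaled circle, $\eta^p(p_0)=O(1)$ and $1/\omega_{0,1}(p)=O(\lambda)$. On the other circles, $\eta^p(p_0)=O(\lambda)$. This proves the claim.

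The multidifferential $\omega_{h-1,n+2}$ is stable. Rescaling its first two variables shows that the quadratic differential $\omega_{h-1,n+2}(p,p,J)$ has at most a simple pole at $a$.
\end{proof}

\begin{lem}\label{lem:D}
Let $\Omega=\delta\omega_{0,1}$ be admissible and satisfy \eqref{VF}, and let $d\Phi$ be admissible with $\Phi$ rational and anti-invariant. Then $\nabla_{d\Phi}$ is a test differential, and $\langle\Omega,\nabla_{d\Phi}\rangle=\langle d\Phi,\nabla_\Omega\rangle$.
\end{lem}
\begin{proof}
The vector field $v=\Phi/(2\omega_{0,1})$ vanishes on $\cP^\infty$. We first show that every test differential of the form $w=\cK[X]$ satisfies
\begin{equation}\label{ward}
\langle d\Phi,w\rangle=\sum_{a\in\cP^\infty}\Res_avX+2\sum_{r\in J\cup\cP_+^0}\Res_rvX .
\end{equation}
With $R$ as in Lemma \ref{lem:loop}, we have $-\Phi w=vX-\Phi R$. The differential $\Phi R$ is invariant, and its poles outside $\cP^\infty$ lie in $J\cup\cP_+^0$ and its image under $\sigma$. Hence
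\[
-\sum_{a\in\cP^\infty}\Res_a\Phi R=2\sum_{r\in J\cup\cP_+^0}\Res_r\Phi R .
\]
On $J\cup\cP^0_+$ the difference $\Phi R-vX=\Phi w$ is holomorphic. So \eqref{ward} follows from \eqref{two}.

Apply \eqref{ward} to $w=\omega_{g,2}(\cdot,q)$, with $J=\{q\}$. The first sum vanishes by Lemma \ref{lem:C}, and the residue at $q$ comes from $B_x$ alone. Thus
\[
\nabla_{d\Phi}(q)=2\,d(v\,\omega_{g,1})(q)+2\sum_{r\in\cP_+^0}\Res_{p=r}v(p)\,\Rec_{g,2}(p;q),
\]
which is a test differential in $q$. As in Lemma \ref{lem:B}, pairing with $\Omega$ commutes with the residues at $\cP_+^0$. By \eqref{B1},
\begin{equation}\label{both}
\langle\Omega,\nabla_{d\Phi}\rangle=2\sum_{a\in\cP^\infty}\Res_av\,\Omega\,\omega_{g,1}+2\sum_{r\in\cP_+^0}\Res_rvX_{g,1}.
\end{equation}

Now apply \eqref{ward} to $w=\nabla_\Omega=\cK[X_{g,1}]$, with $J=\emptyset$. By Lemma \ref{lem:C} and (D2), $v\,\delta\Rec_{g,1}$ is holomorphic on $\cP^\infty$. So in the first sum we may replace $X_{g,1}$ by $2\Omega\,\omega_{g,1}$, and we obtain the right-hand side of \eqref{both} again.
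\end{proof}

\subsubsection{Proof for the 2nd kind}
Here $\Omega=d\Phi$ is exact. Lemma \ref{lem:D}, applied to this $d\Phi$ and to the scaling family, is exactly \eqref{swap}.

\subsubsection{Proof for the 3rd kind}
Here $\Omega=\eta^a$. Write $\omega_{0,1}=d\Phi+\sum_{b\in\cP_+^\infty}c_b\eta^b$. Choose a simple arc $\gamma_a$ from $\sigma(a)$ to $a$ that avoids $\cR$ and all other zeroes and poles of $\omega_{0,1}$. For $b\neq a$, choose $\gamma_b$ from $\sigma(b)$ to $b$ in the same way, and disjoint from $\sigma(\gamma_a)$. This is possible because the complement of an arc in the sphere is connected. Then
\[
\langle d\Phi,\nabla_{\Omega}\rangle=\int_{\gamma_a}\nabla_{d\Phi},\qquad
\langle\eta^b,\nabla_{\Omega}\rangle=\int_{\gamma_b}\nabla_{\eta^a}=\int_{\gamma_a}\nabla_{\eta^b}.
\]
The first identity is Lemma \ref{lem:D} for the given family. The last one is trivial for $b=a$. For $b\neq a$ it is Fubini's theorem, since $\omega_{g,2}$ is symmetric and holomorphic near $\gamma_a\times\gamma_b$. Summing with the coefficients $c_b$ gives \eqref{swap}, and Theorem \ref{thm:var} is proved. \qed

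\subsection{Proof of Theorem \ref{thm:QC}}\label{app:QC}

For $g\geq\frac12$, put $R_g=\varpi_{g,1}+\Rec^{\rm top}_{g,1}/(2\omega_{0,1})$. Comparing coefficients in \eqref{ric} gives
\[
Q_{2g}\,dx^2=2\omega_{0,1}R_g .
\]
By Lemma \ref{lem:loop} and the remarks after it, $R_g$ is anti-invariant with poles only at $\pm q_z$, and $\varpi_{g,1}$ is holomorphic at $q_z$ for $g\geq1$. Note that $dx/y=dz/(z^2-q_z^2)$, and that
\[
\varpi_{\frac12,1}=-\frac{dy}{2y}+\mu q_z\frac{dx}{y}.
\]

\subsubsection{The quantisation condition}
Put $\nu=(\mu-1)/2$. Near $z=q_z$ we have
\[
W_{\frac12}=\frac{\nu}{x-q_0}-\frac{1+\mu}{4q_z^2}+O(x-q_0).
\]
So the polar part of $Q_2=2yW_1+W_{\frac12}^2+dW_{\frac12}/dx$ at $x=q_0$ is
\[
\frac{\nu(\nu-1)}{(x-q_0)^2}-\frac{\nu(1+\mu)}{2q_z^2\,(x-q_0)},
\]
which vanishes only for $\mu=1$.

From now on let $\mu=1$. Then $\varpi_{\frac12,1}$ is holomorphic at $q_z$, and hence so is every $\Rec^{\rm top}_{g,1}$. Thus $R_g$ has at most simple poles at $\pm q_z$, which forces
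\begin{equation}\label{const}
R_g=c_g(t)\,\frac{dx}{y},\qquad Q_{2g}=2c_g(t).
\end{equation}
In particular the quantisation condition holds. We also set $c_0=4q_0^3$, so that $Q_0=4x^3+2tx+2c_0$. It remains to show that $\partial_t\Ft_g=c_g$ for all $g$.

\subsubsection{The case $g>1$}
Take the primitive $\phi=\frac45z^5-4q_0z^3$. Since $\Rec^{\rm top}_{g,1}$ has no diagonal term, it has at most a simple pole at $\infty$. So $\phi\,\Rec^{\rm top}_{g,1}/\omega_{0,1}$ is holomorphic there, and \eqref{const} gives
\[
(2-2g)\Ft_g=-\Res_{z=\infty}\phi\,\varpi_{g,1}=-c_g\Res_{z=\infty}\frac{\phi\,dz}{z^2-3q_0}=-\frac{24}5q_0^2\,c_g=\frac45\,t\,c_g .
\]
Under $(z,q_z,t)\mapsto(\lambda z,\lambda q_z,\lambda^4t)$, the differential $\omega_{0,1}$ is multiplied by $\lambda^5$, while $\eta$ and $\varpi_{\frac12,1}$ are unchanged. By the recursion, $\varpi_{g,1}$ is multiplied by $\lambda^{5(1-2g)}$, and hence $\Ft_g$ by $\lambda^{5(2-2g)}$. Therefore
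\[
4t\,\partial_t\Ft_g=5(2-2g)\Ft_g=4t\,c_g .
\]

\subsubsection{The cases $g=0,\frac12,1$}
We use \eqref{low}. For $g=0$, the relation $\partial_tq_0=-1/(12q_0)$ gives $\partial_t\Ft_0=4q_0^3=c_0$.

For $g=1$, $\Rec^{\rm top}_{1,1}$ has at most a double pole at $\infty$. Hence $\langle dz,\varpi_{1,1}\rangle=-\Res_{z=\infty}zR_1=c_1$.

For $g=\frac12$ we have $c_{\frac12}=q_z$. Since $\mu=1$, the refined deformation condition holds, and
\[
\langle dz,\varpi_{\frac12,2}\rangle=\delta\varpi_{\frac12,1}=-\frac12du+(\partial_tq_z-q_zu)\frac{dx}y,\qquad u=\frac1{2zy}=O(z^{-4}).
\]
Pairing once more with $dz$ gives $\partial_t^2\Ft_{\frac12}=\partial_tq_z$. As $q_z\to0$ when $t\to0$, we conclude that $\partial_t\Ft_{\frac12}=q_z=c_{\frac12}$. \qed

\end{document}
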